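\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fb}{\overline{\mathbb{F}}}

\begin{document}

\title{Polynomials with many planar directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial $f$ over a finite field $\F_q$ of odd order is planar if $f(X+a)-f(X)$ permutes $\F_q$ for all $q-1$ nonzero values of $a$. We show that a number of values independent of $q$ already determines the shape of $f$. If $f$ has degree $d\le q^{1/4}$ and $d^3$ of its differences are permutations, then $f$ is quadratic or equivalent to a Coulter--Matthews monomial. No congruence condition on $d$ is needed. This strengthens the theorems of Zieve and of Caullery, Schmidt, and Zhou on exceptional planar polynomials.
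\end{abstract}

\maketitle

\section{Introduction and Results}

Let $q$ be a power of an odd prime $p$. For $f\in\F_q[X]$, write
\[
\Delta_af(X)=f(X+a)-f(X).
\]
We call a nonzero $a\in\F_q$ a \emph{planar direction} of $f$ if $\Delta_af$ permutes $\F_q$. The polynomial $f$ is \emph{planar} on $\F_q$ if every nonzero $a$ is a planar direction. Such polynomials were introduced by Dembowski and Ostrom~\cite{DO} as a source of projective planes. If $f$ is planar on infinitely many extensions of $\F_q$, it is called \emph{exceptional planar}.

A polynomial is \emph{additive} if its exponents are powers of $p$, and \emph{affine} if it is additive up to a constant. It is \emph{quadratic} if each exponent has digit sum at most $2$ in base $p$. The classical planar polynomials $X^{p^k+1}$ are quadratic, and so are those of Ding and Yuan~\cite{DY}. Up to composition with and addition of affine polynomials, the only known nonquadratic exceptional planar polynomials are the monomials
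\begin{equation}
X^{(3^j+1)/2},\qquad\text{$p=3$ and $j\ge3$ odd},\label{eqn:CM}
\end{equation}
of Coulter and Matthews~\cite{CM}. Among monomials there are no others.

\begin{atheorem}[Leducq~\cite{Led}, Zieve~\cite{Zie}]
\label{thm:A}
If $X^d$ is exceptional planar and $p\nmid d$, then $d=p^k+1$ for some $k\ge0$, or $X^d$ is of the form~\eqref{eqn:CM}.
\end{atheorem}

For polynomials of degree prime to $p$, the following is known. Part~(i) is due to Zieve and is reported in~\cite{CSZ}.

\begin{atheorem}[Zieve; Caullery, Schmidt, Zhou~\cite{CSZ}]
\label{thm:B}
Let $f$ be a monic exceptional planar polynomial of degree $d$.
\begin{enumerate}[(i)]
\item If $d\not\equiv0,1\pmod p$, then $f$ is equivalent, in the above sense, to $X^2$ or to~\eqref{eqn:CM}.
\item If $d\equiv1\pmod p$, then $d=p^k+1$, and the degree of $f-X^d$ is congruent to $0$ or $1$ modulo $p$.
\end{enumerate}
\end{atheorem}

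The paper~\cite{CSZ} also treats an analogue in characteristic two. That problem was settled by Bartoli and Schmidt~\cite{BS} and is not considered here.

Our main result covers all degrees, concerns a single field, and asks for only boundedly many planar directions. We write $\tau(n)$ for the number of divisors of $n$.

\begin{theorem}
\label{thm:main}
Let $q$ be odd and let $f\in\F_q[X]$ have degree $d\le q^{1/4}$. Suppose that $f$ has at least $d^3$ planar directions. Then either $f$ is quadratic, or $p=3$ and
\begin{equation}
f(X)=A_1\bigl(A_2(X)^{(3^j+1)/2}\bigr)+A_3(X),\label{eqn:main}
\end{equation}
where $j\ge3$ is odd and $A_1,A_2,A_3$ are affine polynomials over the field generated by the coefficients of $f$. In the second case $A_1$ and $A_2$ permute $\F_q$, and $f$ is planar on $\F_q$.

If $p\nmid d(d-1)$, then $d\,\tau(d-1)^2$ planar directions suffice.
\end{theorem}

Thus a nonquadratic polynomial of small degree has either $q-1$ planar directions or fewer than $d^3$. Applying the theorem to a large extension of $\F_q$ gives the following.

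\begin{corollary}
\label{cor:main}
In odd characteristic, every exceptional planar polynomial is quadratic or of the form~\eqref{eqn:main}. In particular, it is quadratic if $p\ge5$ or if its degree is congruent to $1$ modulo $p$.
\end{corollary}

This contains Theorem~\ref{thm:B}. Indeed, every exponent of a quadratic polynomial other than $2$ is congruent to $0$ or $1$ modulo $p$. Moreover, $X^{p^k+1}+cX^2$ with $k\ge1$ and $c\ne0$ is not exceptional planar, because the curve $U^{p^k-1}+V^{p^k-1}+2c=0$ is absolutely irreducible.

Two examples show the limits of Theorem~\ref{thm:main}. First, a quadratic polynomial satisfying the hypothesis need not be planar. For $X^{p+1}+X^2$, the direction $a$ fails to be planar exactly when $-a^{p-1}-2$ is a nonzero $(p-1)$-th power, which by Weil's bound happens for about $q/(p-1)$ values of $a$. We do not determine which quadratic polynomials are planar.

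Second, the required number of directions grows at least linearly in $d$. Let $M=\prod_{u\in U}(X-u)$ for an additive subgroup $U$ of $\F_q$. Let $f=X^2+M^3$ if $p\ge5$, and $f=X^2+M^5$ if $p=3$. Then $f$ is neither quadratic nor of the form~\eqref{eqn:main}, and it has at least $|U|-1\ge d/5-1$ planar directions. We have not been able to close the gap between the orders $d$ and $d^3$.

To describe the proof, call a separable polynomial $R$ over a field $K$ \emph{exceptional} if $(R(X)-R(Y))/(X-Y)$ has no absolutely irreducible factor over $K$. Over $\F_q$ this holds if and only if $R$ permutes infinitely many extensions. It holds whenever $R$ permutes $\F_q$ and has degree at most $q^{1/4}$ (see~\cite{FGS} and~\cite[Section~2]{Zie}). From now on, two polynomials are \emph{equivalent} if they differ by composition on both sides with polynomials of degree one over an algebraic closure. The Dickson polynomial $D_n$ is defined by $D_n(t+\alpha/t,\alpha)=t^n+(\alpha/t)^n$. We use the following result, which depends on the classification of finite simple groups.

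\begin{atheorem}[{\cite{FGS}, \cite[Section~4]{GZ}; see \cite[Section~1]{GRZ}}]
\label{thm:C}
Let $R$ be separable, indecomposable, and exceptional over a field $K$ of odd characteristic $p$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $R$ is equivalent to $X^\ell$ or $D_\ell(X,1)$ for a prime $\ell\ne p$.
\item The degree $Q$ of $R$ is a power of $p$, and the Galois group of $R(X)-t$ over $K(t)$ has an elementary abelian normal subgroup of order $Q$.
\item $p=3$ and $R$ is equivalent to the Lenstra--Zieve polynomial
\begin{equation}
X^{-s}\,(X^{2n}+1)^{(s+1)/(4n)}\,\bigl((X^{2n}+1)^{(s-1)/2}-1\bigr)^{(s+1)/(2n)},\label{eqn:LZ}
\end{equation}
where $s\ge27$ is an odd power of $3$ and $n$ divides $(s+1)/4$.
\end{enumerate}
\end{atheorem}

The idea of decomposing $\Delta_af$ into indecomposable exceptional polynomials is due to Zieve~\cite{Zie}, who applied it when $p\nmid d(d-1)$. In Section~2 we show that many planar directions force such a decomposition for a transcendental direction $a$. In Section~3 we let $a$ tend to infinity. The critical points of $\Delta_af$ then gather in clusters whose sizes are powers of $p$, and this is incompatible with nearly all exceptional factors. Theorem~\ref{thm:A} is needed only for $d\not\equiv1\pmod p$.

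\section{The generic direction}

Let $\Fb$ be the algebraic closure of $\F_q$. From now on $a$ is transcendental over $\Fb$, and $\Omega$ is an algebraic closure of $\Fb(a)$. We put
\[
P=\Delta_af\in\Omega[X],\qquad g=f',\qquad\text{so that}\quad P'=\Delta_ag.
\]
We call $f$ \emph{reduced} if none of its exponents is $0$ or a power of $p$, if $f'\ne0$, and if $\Delta_vf$ is nonconstant for every nonzero $v\in\Fb$. In this case $g$ is nonconstant and $P$ is separable.

\begin{lemma}
\label{lem:reduced}
If $f\in\F_q[X]$ is not affine, then $f=f_0(M)^{p^s}+A$, where $f_0$ is reduced, $M$ is additive, $A$ is affine, and all three are defined over the field generated by the coefficients of $f$. Moreover, $f_0$ has at least as many planar directions as $f$.
\end{lemma}

\begin{proof}
After removing the affine terms and extracting a $p^s$-th root, we may assume that $f'$ is nonconstant. The elements $v\in\Fb$ for which $\Delta_vf$ is constant form a finite Galois-stable group $\Lambda$. The homomorphism $v\mapsto\Delta_vf$ on $\Lambda$ is induced by a unique additive polynomial $A_0$ of degree less than $|\Lambda|$. Then $f-A_0=f_1(M)$, where $M=\prod_{v\in\Lambda}(X-v)$. Removing the affine terms of $f_1$ gives $f_0$. If $b$ is a planar direction of $f$, then $M$ permutes $\F_q$ and $M(b)$ is a planar direction of $f_0$.
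\end{proof}

Let $R$ be a nonconstant polynomial over an algebraically closed field. Its \emph{multiplicity} at $x$ is the multiplicity of $x$ as a root of $R-R(x)$. If $R$ is separable, its \emph{group} is the Galois group of $R(X)-t$. Its \emph{critical points} are the roots of $R'$, counted with their multiplicities in $R'$, and their images are its \emph{branch points}.

We call $R\in\Omega[X]$ of degree greater than $1$ \emph{standard} if it is equivalent to a separable polynomial of one of the following types.
\begin{itemize}
\item[(A)] An additive polynomial.
\item[(C)] $X^\ell$, where $\ell$ is a prime not dividing $p(q-1)$.
\item[(D)] $D_\ell(X,1)$, where $\ell$ is a prime not dividing $p(q^2-1)$.
\item[(L)] The polynomial~\eqref{eqn:LZ}.
\item[(S)] A polynomial of $p$-power degree $Q$ whose group has a normal Sylow $p$-subgroup, with one branch point and more than $Q/p$ critical points.
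\item[(G)] A polynomial of $p$-power degree $Q$ whose group has a normal Sylow $p$-subgroup, with two branch points. Over each of them lie $(Q-\sqrt Q)/2$ points of multiplicity $2$ and no other multiple points. If $Q=9$, then $R''$ is constant.
\end{itemize}
Standard polynomials have odd degree, and only type (A) has no critical point. The logarithmic derivative of~\eqref{eqn:LZ} is
\[
\frac{-X^{2n-1}}{2(X^{2n}+1)\bigl((X^{2n}+1)^{(s-1)/2}-1\bigr)}.
\]
Hence its only branch point is $0$, over which the multiplicities are $1$, $(s+1)/(4n)$, and $(s+1)/(2n)$.

\begin{proposition}
\label{pro:generic}
Let $f$ be reduced and not quadratic, and suppose that $f$ satisfies one of the hypotheses of Theorem~\ref{thm:main}. Then $P$ is a composition of standard polynomials.
\end{proposition}

We need two lemmas. The first deals with case (ii) of Theorem~\ref{thm:C}, in which a complete classification has recently been given by Fan~\cite{Fan}. Types (S) and (G) correspond to the subadditive polynomials and to the family of Guralnick and M\"uller~\cite{GM}. We include a proof of the properties that we use, without claiming them as new.

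\begin{lemma}
\label{lem:affine}
Let $R$ be a separable polynomial over an algebraically closed field of characteristic $p$. Suppose that its group is $G=V\rtimes G_0$, where $V$ is a regular elementary abelian $p$-group of order $Q$.
\begin{enumerate}[(i)]
\item The inertia groups over finite values of $t$ meet $V$ trivially.
\item Suppose that $G$ is not doubly transitive, and that $G$ and $V$ are normal in a primitive group $H$. Then $R$ has type {\rm(A)}, {\rm(S)}, or {\rm(G)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the fixed field of $V$ in the splitting field of $R(X)-t$, and let $V^*$ be the character group of $V$, written additively. For nonzero $\chi\in V^*$, let $G_\chi$ be its stabiliser in $G_0$, with fixed field $E_\chi\subseteq E$. Extend $\chi$ to $V\rtimes G_\chi$, trivially on $G_\chi$. The induced representation is a nontrivial constituent of the permutation representation of $G$. Since the source of $R$ has genus zero, this constituent does not occur in the first cohomology of the Galois closure. By~\cite[Chapter~VI]{Ser}, this means that
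\[
2\gamma-2+\sum_w\mathfrak f_w=0,
\]
where $\gamma$ is the genus of $E_\chi$ and $\mathfrak f_w$ is the conductor exponent of $\chi$ at the place $w$ of $E_\chi$.

As $\chi$ has order $p$, each $\mathfrak f_w$ is zero or at least $2$. It is nonzero for $w$ over $t=\infty$, because the inertia group there is transitive on the roots and so fixes no nonzero vector of the constituent. Hence $\gamma=0$, there is one place over $\infty$, its conductor exponent is $2$, and $\chi$ is unramified elsewhere. This proves (i). It also shows that $\chi$ is given by an equation $s^p-s=y_\chi$, where $y_\chi$ generates $E_\chi$ and $t$ is a polynomial in $y_\chi$.

To prove (ii), let $C\le G_0$ be an inertia group over $\infty$. We have seen that $C$ and $G_0$ have the same orbits on $V^*$. A Sylow $p$-subgroup of $G_0$ fixes a nonzero character, so some nonzero orbit has length prime to $p$. These orbits span $V^*$, because $H$ acts irreducibly, and the wild inertia group acts trivially on them. Hence $C$ is cyclic of order $n$ prime to $p$. The fixed space of a subgroup of $C$ is determined by orbit lengths, and is therefore $H$-invariant. So all nonzero orbits have length $n$. Their number $e=(Q-1)/n$ is at least $2$, since $G$ is not doubly transitive.

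It follows that $y_\chi$ has simple poles at the places of $E$ over $\infty$, and no other poles. An element $h^p-h$ with at most simple poles is constant, so $\chi\mapsto y_\chi$ is additive and $G_0$-equivariant modulo constants. Taking the leading coefficient at the place fixed by $C$ embeds $V^*$ in the field of constants, with $C$ acting by $n$-th roots of unity. We may therefore identify $V^*$ with $\F_Q$ and $C$ with $\mu_n$.

By McConnel's theorem~\cite{McC}, if $n$ is a proper divisor of $Q-1$, then a map $h\colon\F_Q\to\F_Q$ with $h(0)=0$ and $(h(x)-h(y))^n=(x-y)^n$ for all $x,y$ has the form $cx^{p^i}$ with $c\in\mu_n$. Thus $G_0$ consists of such maps. In particular $G_0/\mu_n$ is cyclic, and a nontrivial element of $G_0$ fixes at most $\sqrt Q$ vectors.

We add the degrees of the finite differents of the fields $E_\chi$, one for each orbit. The sum is
\begin{equation}
e(n-1)=Q-1-e\le Q-3.\label{eqn:RH}
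\end{equation}
A finite branch point with inertia group $J\le G_0$ contributes the Artin conductor of the permutation representation of $J$ on $\F_Q$. This is at least $Q$ minus the number of orbits of $J$, with equality if $p\nmid|J|$. If $p\nmid|G_0|$, then by (i) the inertia group fixes a root of $R(X)-t$, so it acts on the roots as $J$ acts on $V$.

If $G_0=1$, then $G$ is a group of translations of the line, and $R$ has type (A). If $G_0=\mu_n\ne1$, each branch point contributes at least $(Q-1)/2$. So there is only one, and $R$ has type (S), since $Q\ge5$.

Now let $G_0\ne\mu_n$. A branch point contributes at least $(1-1/|J|)(Q-\sqrt Q)$, and
\[
\tfrac76(Q-\sqrt Q)>Q-3.
\]
The extension with group $G_0/\mu_n$ is unramified at $\infty$. If there were only one finite branch point, this group would be a $p$-group, and $J$ would be the direct product of $J\cap\mu_n$ and a nontrivial cyclic $p$-group. Wild characters of $J$ have conductor at least $2$, so the contribution would be at least $2(1-1/p)(Q-\sqrt Q)$, contrary to~\eqref{eqn:RH}. Hence there are exactly two branch points, both with $|J|=2$. It follows that $|G_0|=2n$ and that both involutions lie outside $\mu_n$. Each of them fixes exactly $\sqrt Q$ vectors, and $n=\sqrt Q+1$ by~\eqref{eqn:RH}.

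It remains to consider $Q=9$. Here $G_0$ acts on a basis of $V^*$ by signed permutations. Since $3\nmid|G_0|$, we can choose the corresponding functions $y_1,y_2$ so that they are permuted in the same way. Comparing pole orders shows that $y_1^2+y_2^2$ is a constant $c$ and that $y_1^2y_2^2$ has degree one in $t$. Let $s_i^3-s_i=y_i$. The signed permutations of $s_1,s_2$ form a complement to $V$, hence the stabiliser of a root, and they fix $w=s_1^2+s_2^2$. With $u=s_1^2s_2^2$ we have
\[
c=w^3+w^2+w+u\qquad\text{and}\qquad y_1^2y_2^2=u(u-w+1)^2.
\]
So $R$ is equivalent to $B^3+(X-1)B^2$, where $B=c+1+X-X^2-X^3$. The second derivative of this polynomial is $2c$.
\end{proof}

The next lemma concerns the dimensions $h^i_c$ of the \'etale cohomology groups with compact support, with coefficients in an $\ell$-adic field $\mathbb L$, where $\ell\ne p$. The argument is that of Wan and Zhang~\cite{WZ}.

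\begin{lemma}
\label{lem:betti}
Let $n\ge2$, and let $Y\subset\A^n$ be a hypersurface of degree at most $\delta$ over an algebraically closed field. Then $h^{n-1}_c(Y)\le(\delta-1)^n$.
\end{lemma}

\begin{proof}
Put $Y$ in a pencil $\pi\colon\mathcal Y\to\A^1$ whose general member has degree $\delta$, has smooth closure, and is transversal to the hyperplane at infinity. The general member has $h_c^{n-1}=(\delta-1)^n$. Since $\mathcal Y$ is a hypersurface in $\A^{n+1}$, the complex $\mathbb L[n]$ is perverse. Since $\pi$ is affine, $R\pi_!\mathbb L[n]$ lies in nonnegative perverse degrees~\cite[Section~4.1]{BBD}. So $R^{n-1}\pi_!\mathbb L$ has no section supported at a point, and each stalk embeds in the generic stalk.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:generic}]
Suppose first that $f$ has at least $d^3$ planar directions. The polynomial
\[
F(X,Y,a)=\frac{P(X)-P(Y)}{(X-Y)\,a}
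\]
defines a surface $Z\subset\A^3$ of degree at most $d-2$. Let $\pi\colon Z\to\A^1$ be the projection to $a$. We discard $0$ and the roots of the leading coefficients of $P$ and $P'$, which are fewer than $2d$ values. At every other value $b$, the polynomial $F(X,Y,b)$ is squarefree, has the generic degree, and is monic in $Y$ up to a constant.

The dimension of the stalk of $R^2\pi_!\mathbb L$ at such a $b$ is the number of components of the fibre. If this exceeds the generic number, there is a nonzero section supported at $b$. By the Leray spectral sequence and Lemma~\ref{lem:betti}, applied to $Z$ and to the generic fibre, the number of these $b$ is at most
\[
h^0_c(\A^1,R^2\pi_!\mathbb L)\le h^2_c(Z)+h^2_c(\A^1,R^1\pi_!\mathbb L)\le(d-3)^3+(d-3)^2.
\]
We discard them too. Fewer than $d^3$ values have been discarded, so a planar direction $b\in\F_q$ remains. Since $d\le q^{1/4}$, the polynomial $\Delta_bf$ is exceptional over $\F_q$.

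Choose a place of $\Omega$ over $a=b$, and an automorphism $\sigma$ of $\Omega$ over $\F_q(a)$ that fixes this place and induces the $q$-th power map on $\Fb$. By the choice of $b$, reduction gives a $\sigma$-equivariant bijection from the irreducible factors of $F(X,Y,a)$ over $\Omega$ to those of $F(X,Y,b)$ over $\Fb$. Hence $P$ is exceptional over the fixed field $K$ of $\sigma$.

The absolute Galois group of $K$ is topologically generated by $\sigma$. So a polynomial $R$ is exceptional over $K$ if and only if every lift of $\sigma$ fixes exactly one root of $R(X)-t$. This property passes to composition factors. Thus $P$ is a composition of polynomials as in Theorem~\ref{thm:C}.

In case (ii) we apply Lemma~\ref{lem:affine}, with $H$ the Galois group over $K(t)$. Case (iii) is type (L). In case (i), the components of $R(X)=R(Y)$ other than the diagonal are lines through $(1:\xi)$ at infinity, or irreducible conics through $(1:\xi^{\pm1})$, where $\xi$ runs through the primitive $\ell$-th roots of unity. Since $\sigma$ fixes no component, $R$ has type (C) or (D).

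Now suppose that $p\nmid d(d-1)$ and that $f$ has at least $d\,\tau(d-1)^2$ planar directions. Scale $P$ to be monic. For $n\mid d-1$, let $P_n$ be the polynomial part of $P^{n/(d-1)}$, expanded at $X=\infty$. Its coefficient of $X^{n-i}$ is a polynomial in $a$ of degree at most $i$. Every right composition factor of degree $n$ is a linear function of $P_n$, and the same holds after specialising $a$.

For each prime $\ell$ with $n\ell\mid d-1$, consider the condition that $P_{n\ell}-D_\ell(P_n,\alpha)$ is constant for some $\alpha$, and the same condition with $\alpha=0$. Here $\alpha$ can be read off from the coefficient of $X^{n\ell-2n}$. So each condition amounts to the vanishing of polynomials in $a$ of degree less than $d$. There are fewer than $\tau(d-1)^2$ conditions, so some planar direction $b$ satisfies only those that hold identically. As above, $\Delta_bf$ is a composition of polynomials of types (C) and (D). Therefore so is $P$.
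\end{proof}

\section{The nonquadratic case}

Throughout this section, $f$ is reduced and not quadratic, and
\[
P=R_r\circ\dots\circ R_1
\]
with each $R_\nu$ standard. Theorem~\ref{thm:main} will be deduced from Propositions~\ref{pro:shape} and~\ref{pro:CM} below.

\begin{proposition}
\label{pro:shape}
We have $p=3$, and there are $i\ge0$ and $m=(3^j-1)/2$, with $j\ge3$ odd, such that
\[
\deg f=3^i(m+1),\qquad\deg P=3^im,\qquad\deg g=m.
\]
Moreover $P=L\circ T$, where $L$ is affine and $T$ is a composition of polynomials of type {\rm(D)}.
\end{proposition}

The proof requires three lemmas.

\begin{lemma}
\label{lem:period}
The polynomial $R_1$ is not of type {\rm(A)}.
\end{lemma}

\begin{proof}
If $P'$ were constant, all $R_\nu$ would have type (A). Then $P$ would be affine, and $f$ would be quadratic by Lucas's theorem. So $P'$ is nonconstant.

Suppose that $R_1$ has type (A). Then $\Delta_v\Delta_af=0$ for some nonzero $v\in\Omega$, and $v\notin\Fb$ because $f$ is reduced. Differentiating with respect to $X$ gives $\Delta_v\Delta_ag=0$. Applying a nonzero derivation $\partial$ of $\Fb(a,v)$ over $\Fb$ to the coefficients of $\Delta_v\Delta_af$ therefore gives
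\[
\partial a\cdot\Delta_vg+\partial v\cdot\Delta_ag=0.
\]
Both differences are nonzero, so they are proportional, and $\Delta_a\Delta_ag=0$. Thus $g(X+a)+g(X-a)=2g(X)$. By Lucas's theorem $g$ is affine, so $P'$ is constant, a contradiction.
\end{proof}

Fix an absolute value on $\Omega$ that is trivial on $\Fb$ and satisfies $|a|>1$. Its residue field is $\Fb$. Let $R\in\Omega[X]$ be nonconstant, and consider a disc $|x-x_0|\le|\rho|$. Divide $R(x_0+\rho X)-R(x_0)$ by a coefficient of largest absolute value and pass to the residue field. We call the result the \emph{reduction} of $R$ on the disc. It is well defined up to equivalence. The reduction of a composition is the composition of the reductions on the successive image discs.

We call a polynomial \emph{mild} if the $p$-part of its multiplicity is the same at all points. For a separable polynomial this says that all multiplicities are prime to $p$. Compositions of mild polynomials are mild.

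\begin{lemma}
\label{lem:mild}
A reduction of a polynomial $R\in\Fb[X]$ is equivalent to $R$, to a monomial, or to an additive polynomial. Every reduction of a standard polynomial is mild.
\end{lemma}

\begin{proof}
Let $R\in\Fb[X]$. If the disc has a centre in $\Fb$, the reduction is equivalent to $R$ for radius $1$, and to a monomial otherwise. If the disc does not meet $\Fb$, then no nonzero Hasse derivative $R^{[h]}$ vanishes on it. Suppose that $h$ is not a power of $p$, and write $h=h'+h''$ without carries, with $h',h''>0$. Then $R^{[h]}$ is a nonzero multiple of $(R^{[h']})^{[h'']}$. So $|R^{[h]}(x_0)\rho^h|<|R^{[h']}(x_0)\rho^{h'}|$ unless both sides vanish, and the reduction is additive. This proves the first assertion, and the second for type (L).

For the other types, the group has a normal Sylow $p$-subgroup. Write a reduction as $S^{p^k}$ with $S$ separable. The group of $S$ is a quotient of a decomposition group of the Gauss valuation of the image disc. Hence it has a normal Sylow $p$-subgroup, and so has the group of each indecomposable factor of $S$. In a primitive group, a normal $p$-subgroup is trivial or regular and elementary abelian. By Lemma~\ref{lem:affine}~(i), all multiplicities of $S$ are prime to $p$.
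\end{proof}

Partition $\Omega$ into the open discs
\[
[x]=\{y\in\Omega:|y-x|<\max(1,|x|)\},
\]
which we call \emph{classes}. A class is \emph{near} if $|x|\le1$, and \emph{far} otherwise. Put $P^*(X)=P(aX)$.

\begin{lemma}
\label{lem:cluster}
Write $\deg g=m'p^k$ with $p\nmid m'$. Exactly $m'-1$ near classes contain critical points of $P^*$, and each of them contains $p^k$. The number of critical points in a far class is zero or a power of $p$ less than $p^k$.
\end{lemma}

\begin{proof}
Up to a constant, $a^{-\deg g}P'(aX)$ has residue $((X+1)^{m'}-X^{m'})^{p^k}$. This proves the first assertion. Since $\deg P'<\deg g$, fewer than $p^k$ critical points are left for the far classes.

The polynomial $P'$ is a sum of terms $g_e\binom eha^hX^{e-h}$ with $h\ge1$. Terms with the same power of $X$ have different absolute values, so they do not cancel. Consider the terms that are largest on a circle $|x|=\rho>|a|$. For them $h$ is a power of $p$, since otherwise lowering a digit of $h$ gives a larger nonzero term.

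Write $|a|=\rho^{u/v}$ with positive integers $u,v$. Then $e-h=\lambda-hu/v$ for these terms, with $\lambda$ fixed. The roots of $P'$ on the circle are therefore counted, class by class, by the nonzero roots of a polynomial
\[
\sum_{h\text{ a power of }p}c_hX^{\lambda-hu/v}\in\Fb[X].
\]
Substituting $X=Y^{-v}$ gives a power of $Y$ times an additive polynomial in $Y^u$. So the multiplicity of each nonzero root is a power of $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:shape}]
Write $d=\deg f=p^id_0$ with $p\nmid d_0$. Then $d_0>1$, and we write $d_0=mQ+1$, where $p\nmid m$ and $Q\ge1$ is a power of $p$. The reduction of $P^*$ on the unit disc is equivalent to $\Phi^{p^i}$, where
\[
\Phi=(X+1)^{mQ+1}-X^{mQ+1}.
\]
It has degree $\delta=d-p^i$. By Lemma~\ref{lem:mild}, all reductions of $P^*$ are mild.

\emph{Step 1: $\deg P=\delta$.}
Otherwise, enlarge the disc about $0$ until a term of degree greater than $\delta$ first appears in the reduction. This reduction has lowest exponent $\delta$, so its multiplicity at $0$ is divisible by $p^i$. It also has an exponent strictly between $\delta$ and $\delta+p^i$, so it is not a $p^i$-th power. Hence it is not mild, a contradiction.

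After inserting linear polynomials, we may now write $P^*=R_r\circ\dots\circ R_1$ up to a linear polynomial on the left, where each $R_\nu$ maps the unit disc onto itself. The reduction $\bar R_\nu$ on this disc then has the same degree as $R_\nu$.

\emph{Step 2: the factors whose degree is not a power of $p$.}
Call the part prime to $p$ of a multiplicity the \emph{index}. The derivative of $\Phi$ is a nonzero multiple of $((X+1)^m-X^m)^Q$. Since $\Phi$ is mild, it has index $Q+1$ at the points $1/(\zeta-1)$ with $\zeta^m=1\ne\zeta$, and index $1$ elsewhere. If $Q>1$, the Hasse derivative
\[
\Phi^{[Q]}=m\bigl((X+1)^{(m-1)Q+1}-X^{(m-1)Q+1}\bigr)
\]
vanishes at these points, and so $m\mid Q-1$. Also $m$ is odd, because it divides $\deg P$. In all cases, therefore, $\gcd(m,Q+1)=1$.

Suppose that $\bar R_r\circ\dots\circ\bar R_\nu$ has index $e>1$ at a point $y$. Then $\bar R_{\nu-1}\circ\dots\circ\bar R_1$ has index $(Q+1)/e$ at every point over $y$. This number divides $m$, so $e=Q+1$. Thus each of the compositions $\bar R_r\circ\dots\circ\bar R_\nu$ has only the indices $1$ and $Q+1$.

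Let $R_\nu$ have type (C), (D), or (L). If $\bar R_\nu$ were equivalent to a monomial, the part prime to $p$ of its degree would divide both $m$ and $Q+1$, which is impossible. By Lemma~\ref{lem:mild}, $\bar R_\nu$ is therefore of type (D) or (L), the same type as $R_\nu$. One of its fibres contains a point of index $1$ and a point of index $e>1$, and the previous paragraph forces $e=Q+1$. In type (L), we would have $s\mid Q$ and $e\le(s+1)/2$, which is impossible. So $R_\nu$ has type (D) and $Q=1$.

There are now two cases. If $m=1$, all factors have type (A), (S), or (G), and all indices of their reductions are $1$. If $m>1$, then $Q=1$, and the factors of types (A), (S), and (G) have purely inseparable reductions.

In the second case, $\Phi$ is a composition of polynomials of type (D) over $\Fb$. Take a component of $\Phi(X)=\Phi(Y)$ other than the diagonal. A right factor of $\Phi$, of degree $n$ say, maps it to one of the conics of the next Dickson factor. So all its points $(1:\zeta)$ at infinity satisfy $\zeta^n=\xi^{\pm1}$, where $\xi$ is a fixed root of unity of prime order $\ell\nmid q^2-1$. Hence the component is not defined over $\F_q$. Thus $\Phi$ is exceptional and $X^{m+1}$ is exceptional planar. By Theorem~\ref{thm:A}, we have $p=3$ and $m=(3^j-1)/2$ with $j\ge3$ odd.

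\emph{Step 3: counting critical points.}
Each $R_\nu$ maps classes onto classes. Consider a chain of classes $B_1,\dots,B_r$ with $B_{\nu+1}=R_\nu(B_\nu)$. Let $n_\nu$ be the degree of $R_\nu$ on $B_\nu$, and let $c_\nu$ be its number of critical points there. By the chain rule, the number of critical points of $P^*$ in $B_1$ is
\begin{equation}
c_1+n_1c_2+n_1n_2c_3+\cdots.\label{eqn:count}
\end{equation}
By Lemma~\ref{lem:cluster}, this is zero or a power of $p$.

For types (A), (S), and (G), Step~2 shows that $n_\nu$ is a power of $p$ on a near class, and on a far class $n_\nu=\deg R_\nu$. For these types we also have $c_\nu<n_\nu$. Indeed, in type (S) there is one branch point, with multiplicities prime to $p$, and in type (G) each of the two branch points contributes at most $(n_\nu-1)/2$. For type (D), the pair $(n_\nu,c_\nu)$ is $(1,0)$ or $(2,1)$. The first occurs over every class, and the second occurs only on near classes.

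Fix $\nu$ and a class $B_\nu$ with $c_\nu>0$. Extend it to a chain on which all earlier factors of type (D) have degree $1$. Let $\mu\le\nu$ be minimal with $c_\mu>0$, and suppose that $R_\mu$ has type (S) or (G). Then~\eqref{eqn:count} is a power of $p$ times $c_\mu+n_\mu N$ for some $N\ge0$. Since $0<c_\mu<n_\mu$, this forces $N=0$ and $c_\mu\le n_\mu/p$. It follows that $\mu=\nu$ in all cases, and that $c_\nu\le n_\nu/p$ if $R_\nu$ has type (S) or (G).

Summing over the classes that meet a fibre, we find that a factor $R$ of type (S) or (G) has at most $(\deg R)/p$ critical points over each branch point. This excludes type (S). It also excludes type (G), unless $p=3$ and $\deg R=9$.

Suppose that $m>1$, and take $R_\nu$ of type (D) with $c_\nu=1$. Later factors of type (D) contribute nothing to~\eqref{eqn:count}, since $\Phi$ has no index greater than $2$. Later factors of type (G) have purely inseparable reduction, so they have $0$, $3$, or $6$ critical points in a class. Hence~\eqref{eqn:count} equals $w(1+6N)$ for some $N\ge0$, where $w$ is the product of the degrees of the earlier factors of types (A) and (G). By Lemma~\ref{lem:cluster}, we have $w=3^k$.

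As this holds for every factor of type (D), these factors are consecutive. A factor of type (G) after them would give a class with at least $3^{k+1}$ critical points, contrary to Lemma~\ref{lem:cluster}. So in both cases
\[
P=L\circ T\circ S,
\]
where $L$ is affine, $T$ has degree $m$ and is composed of factors of type (D), and $S$ is composed of factors of type (A) and factors of type (G) and degree $9$.

\emph{Step 4: $R_1$ is not of type {\rm(G)}.}
Suppose that it is, so that $p=3$, and write $P=W\circ R_1$. Derivatives of factors of types (A) and (G) have degree $0$ or $6$, and $m\equiv1\pmod3$. So $n=\deg W'$ is divisible by $3$. Hence, up to a constant, $W'(R_1)=X^{9n}(1+O(X^{-3}))$. Since $R_1''$ is constant, $R_1'$ has no term in $X^4$. Therefore $P'=R_1'\cdot W'(R_1)$ has degree $N=9n+6$ and has no term in $X^{N-2}$.

The leading term of $P'=\Delta_ag$ comes from an exponent $e=N+h$ of $g$, where $h$ is the largest power of $3$ dividing $e$. Then $h$ divides $N$, so $h\in\{1,3\}$, and $h=3$ would give $9\mid e$. Hence $e=N+1\equiv7\pmod9$. But then $\binom e3\not\equiv0\pmod3$, so $P'$ contains a nonzero multiple of $a^3X^{N-2}$, a contradiction.

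By Lemma~\ref{lem:period}, $R_1$ has type (D). Thus $m>1$, the polynomial $S$ is linear, and $k=0$. Finally, $P$ has $m-1$ critical points, so $\deg g=m$ by Lemma~\ref{lem:cluster}.
\end{proof}

\begin{proposition}
\label{pro:CM}
With $m$ as in Proposition~\ref{pro:shape}, we have $f=A_1((X+b)^{m+1})+A_3$, where $A_1$ and $A_3$ are affine, and $A_1$, $A_3$, and $b$ are defined over the field generated by the coefficients of $f$.
\end{proposition}

\begin{proof}
After translating $X$ and scaling $f$, we may assume that
\[
g=X^m+g_2X^{m-2}+\cdots.
\]
Put $z=X+a/2$ and $E_n=D_n(z,a^2/16)$. Following Zieve~\cite{Zie}, we substitute $z=(a/4)(t+1/t)$. Then $E_n=(a/4)^n(t^n+t^{-n})$ and
\begin{equation}
\Delta_aX^e=2\,(a/4)^e\sum_{h\text{ odd}}\binom{2e}{h}t^{e-h}.\label{eqn:laurent}
\end{equation}
In particular, $\Delta_aX^{m+1}=(a/2)E_m$.

Absorbing linear polynomials, we write $T$ as a composition of polynomials $D_\ell(Y-\beta,\alpha)$, applied to $z$. We show by induction that each partial composition, of degree $n$ say, equals $E_n$. This holds for $n=1$. Suppose that it holds for some $n<m$, and let $D_\ell(Y-\beta,\alpha)$ be the next factor. Note that $\ell\ge5$. We must show that $\beta=0$ and $\alpha=(a/4)^{2n}$.

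The estimates below hold for every absolute value as above. The reduction of $L$ is purely inseparable, so $T$ and $E_m$ have the same reduction on $|x|\le|a|$. A polynomial of degree prime to $p$ has at most one monic right factor of each degree, up to an additive constant. Hence
\begin{equation}
|\beta|<|a|^n\qquad\text{and}\qquad|\alpha-(a/4)^{2n}|<|a|^{2n}.\label{eqn:rough}
\end{equation}

The critical points of $D_\ell(Y-\beta,\alpha)$ are $\beta+2\theta\sqrt\alpha$, where $\theta$ runs through a set of $\ell-1$ nonzero constants that is closed under negation. Each is the value of $E_n$ at a root of $P'$. These roots are integral over $\Fb[a]$, since $P'/a$ has leading coefficient $m$. So $\beta$ and $\alpha$ are integral over $\Fb[a]$.

Suppose that $\deg(g-X^m)\le m-h$ with $h\ge1$. As $(X+1)^m-X^m$ has simple roots, each root of $P'$ is then a constant multiple of $a$, up to an error $O(|a|^{1-h})$. Together with~\eqref{eqn:rough}, this gives
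\begin{equation}
|\beta|\le|a|^{n-h}\qquad\text{and}\qquad|\alpha-(a/4)^{2n}|\le|a|^{2n-h}.\label{eqn:fine}
\end{equation}
An element that is integral over $\Fb[a]$ and has absolute value at most $1$ at all places over $\infty$ lies in $\Fb$.

First let $n=1$ and $h=2$. By~\eqref{eqn:fine}, we have $\beta=0$ and $\alpha=a^2/16+\alpha_0$ with $\alpha_0\in\Fb$. The corresponding roots of $P'$ are at
\[
z=2\theta\sqrt\alpha=\frac{a\theta}2+\frac{4\theta\alpha_0}{a}+O(|a|^{-2}).
\]
On the other hand, one step of Newton's method for $g(z+a/2)-g(z-a/2)$ gives
\[
z=\frac{a\theta}2-\frac{4\theta g_2}{m(\theta^2-1)\,a}+O(|a|^{-2}).
\]
So $\alpha_0(\theta^2-1)=-g_2/m$ for at least two values of $\theta^2$, and $\alpha_0=0$. This completes the first step.

It follows that $P$ is a polynomial in $E_\ell$, and hence in $t^{\pm\ell}$. Different exponents $e$ of $f$ give different powers of $a$ in~\eqref{eqn:laurent}. So each exponent $e$ satisfies $h\equiv e\pmod\ell$ for all odd $h$ with $\binom{2e}h\not\equiv0\pmod3$.

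The digit sum of $2e$ in base $3$ is even. If it were at least $4$, we could take for $h$ three powers of $3$, not necessarily distinct, and also their sum. This would give $3e\equiv e\pmod\ell$, so that $\ell$ would divide a power of $3$. Hence every positive exponent of $f$ has the form
\begin{equation}
e=(3^u+3^v)/2,\qquad u\ge v\ge0.\label{eqn:exponents}
\end{equation}

The exponents of $g$ are therefore of the form $(3^u-1)/2$, and we may take $h=(2m+1)/3$ in~\eqref{eqn:fine}. At every later step we have $2n\le2m/5<h$. So $\beta=0$ and $\alpha=(a/4)^{2n}$, which completes the induction.

We conclude that $P=L(E_m)$, so the nonzero exponents of $t$ in $P$ have the form $\pm3^vm$. By~\eqref{eqn:laurent}, an exponent~\eqref{eqn:exponents} with $u>v$ contributes $t^{\pm(3^u-3^v)/2}$, which forces $u-v=j$. Thus every positive exponent of $f$ is $3^v$ or $3^v(m+1)$ for some $v$, as required.
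\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is not quadratic. Then the polynomial $f_0$ of Lemma~\ref{lem:reduced} is not quadratic. It has degree at most $d$, with equality if $p\nmid d$, so it satisfies the hypothesis of the theorem. Propositions~\ref{pro:generic}, \ref{pro:shape}, and~\ref{pro:CM}, applied to $f_0$, show that $f$ has the form~\eqref{eqn:main}.

Let $b$ be a planar direction of $f$, and put $c=A_2(b)-A_2(0)$. Up to an additive constant,
\[
\Delta_bf=A_1\circ\Delta_cX^{(3^j+1)/2}\circ A_2.
\]
So all three polynomials on the right permute $\F_q$. By homogeneity, a monomial with one planar direction is planar. Hence $f$ is planar on $\F_q$.
\end{proof}

\end{document}
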